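\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\FF{{\mathbb{F}}}
\def\F{{\mathcal{F}}}
\def\Val{\mathit{Val}}

\title{What does a finitely generated algebra know about itself?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a single first-order sentence, with a predicate for the scalars, describes any infinite-dimensional finitely presented complex algebra that is semiprimitive or Noetherian, among all countably generated complex algebras. For domains the predicate is unnecessary: two finitely presented complex domains are elementarily equivalent if and only if they are isomorphic rings. We also show that for every finitely generated group $G$ the ring $\Z[G]$, with a predicate for $\Z$, is bi-interpretable with arithmetic expanded by the word problem of $G$. If $G$ is finitely presented and has an element of infinite order, then the pure ring $\Z[G]$ is bi-interpretable with arithmetic, and one sentence describes it among all finitely generated rings and all integral group rings.
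\end{abstract}

\tableofcontents

\section{Introduction}

All non-abelian free groups have the same first-order theory. Kharlampovich and Myasnikov \cite{KM2} discovered that their group algebras behave in the opposite way. Over an infinite field $K$, the group algebra of a finitely generated free group is bi-interpretable with the weak second order structure of $K$, and its theory remembers the rank. They obtained similar results for limit groups \cite{KM2} and for free associative algebras \cite{KM1}. This raises the general question of which finitely generated rings and algebras are described by their theories.

The question has been answered for finitely generated commutative rings by Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite{AKNS}, and for rings with finitely generated additive group in \cite{MOS}. See also \cite{KMS} for structures in which first-order logic is as strong as weak second order logic, and \cite{FGKRS} for the axiomatics of free group rings. The proofs in \cite{KM1,KM2} depend on freeness, through centralizers and unique factorization. For group algebras they also use the triviality of units, which can fail even for torsion-free groups \cite{Gardam}.

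In this paper we show that the phenomenon does not depend on freeness. Let $K$ be an uncountable algebraically closed field. We prove that \emph{every} finitely generated infinite-dimensional semiprimitive $K$-algebra is bi-interpretable with the weak second order structure of $K$ expanded by the ideal of relations (Theorem \ref{th:bi}). If the algebra is finitely presented, then one sentence describes it among all countably generated $K$-algebras, up to an automorphism of $K$. The last statement also holds with ``Noetherian'' in place of ``semiprimitive'' (Theorem \ref{th:K}). This covers all finitely presented domains, for example Weyl algebras and enveloping algebras, and the complex group algebras of all infinite finitely presented groups.

We also prove that for \emph{every} finitely generated group $G$ the ring $\Z[G]$ is bi-interpretable with arithmetic expanded by the word problem of $G$ (Theorem \ref{th:bi}). So $G$, its word metric and the coefficient function are definable in $\Z[G]$ with parameters, whatever the units may be. If the word problem is arithmetical, then one sentence describes $\Z[G]$ (Theorem \ref{th:Z}). Without a hypothesis of this kind even the whole theory may fail to do so (Theorem \ref{th:sharp}).

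These statements use a predicate for the scalars. We eliminate it for semiprimitive $K$-algebras whose center is a domain, and for $\Z[G]$ unless $G$ is periodic and has a non-trivial finite normal subgroup (Theorems \ref{th:scalars} and \ref{th:K}). Some exception is necessary: by \cite{AKNS}, the group ring of the group of order two is not bi-interpretable with arithmetic. We do not treat other fields, so the results of \cite{KM1,KM2} over arbitrary infinite fields are not contained in ours.

The central problem is to define the value of a non-commutative polynomial of unbounded length. The usual method codes the intermediate values by an element of the ring. We code only their images in an interpretable module, and then quantify over the modules. For $K$-algebras the Jacobson density theorem takes the place of G\"odel's $\beta$-function. For $\Z[G]$ the codes come from the von Neumann algebra of $G$ if $G$ is amenable, and from a theorem of Bartholdi \cite{Bartholdi} if it is not.

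Rings are associative with $1$, and modules are right modules. Throughout, $k$ is $\Z$ or a field, and a $k$-algebra $R$ contains $k$ in its center. We write $(R,k)$ for the ring $R$ with a predicate for $k$. Definitions and interpretations may use parameters unless we say otherwise. Two structures are \emph{bi-interpretable} if each is interpretable in the other and each is definably isomorphic to the resulting copy of itself \cite{Hodges}.

In Section \ref{se:tests} we reduce the evaluation of polynomials to a statement about modules. We prove that statement for $K$-algebras in Section \ref{se:K} and for group rings in Section \ref{se:Z}. In Section \ref{se:scalars} we define the scalars. Section \ref{se:bi} contains bi-interpretability and the classification theorems.

\section{Weak second order logic and evaluation of polynomials}\label{se:tests}

\subsection{Weak second order logic}

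As in \cite{KM2}, the \emph{list superstructure} $S(k,\N)$ has three sorts: the ring $k$, the set of finite lists of elements of $k$, and the arithmetic $\N$. It carries the length and coordinate functions. We use the following standard facts \cite{KM2,KMS}. The structure $S(k,\N)$ has the expressive power of weak second order logic over $k$. Finite sequences of its elements are coded in it, so it admits definitions by recursion. In particular the free algebra $k\langle X\rangle$, $X=(X_1,\dots,X_n)$, is coded in it. Finally, $S(\Z,\N)$ is bi-interpretable with $\N$.

We say that $(R,k)$ \emph{has lists} if $S(k,\N)$ is interpretable in $(R,k)$ with $k$ itself as the first sort. We then use variables of all three sorts in formulas. A pair $(R,\Z)$ always has lists, by fixed formulas without parameters.

\begin{lemma}\label{le:lists}
Let $k$ be an infinite field. Suppose that the finite subsets of $k$ are exactly the members of a uniformly definable family $\F$ in $(R,k)$. Then $(R,k)$ has lists, by formulas that depend only on the definition of $\F$.
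\end{lemma}
\begin{proof}
For finite $A,B\subset k$ there is $\gamma\in k$ such that $(a,b)\mapsto a+\gamma b$ is injective on $A\times B$. A relation $\rho\subseteq A\times B$ is coded by $A,B,\gamma$ and the image of $\rho$. So we can quantify over finite binary relations. Natural numbers are finite sets modulo bijections, with addition and multiplication given by disjoint unions and products. Lists are functions from finite linearly ordered sets to $k$, modulo isomorphisms of their domains.
\end{proof}

\subsection{Programs and tests}

A \emph{program} is a sequence $p_0=1,p_1,\dots,p_m$ in $k\langle X\rangle$ together with an instruction
$$p_i=p_jX_r\qquad\text{or}\qquad p_i=p_j+\lambda p_l\qquad (j,l<i,\ \lambda\in k)$$
for each $i\geq1$. Every polynomial is the last term of a program.

Let $(R,k)$ have lists. A \emph{family of tests} is a pair of formulas $\mathsf A(z;w)$, $\mathsf B(i,z;w)$. Here $z$ ranges over a fixed power $R^e$, $i$ ranges over $\N$, and $w$ is a tuple of variables of any sorts. A value of $w$ is a \emph{test of length $m$} if $\mathsf A$ defines a submodule $A\subseteq R^e$ and, for each $i\leq m$, the formula $\mathsf B$ defines a single coset $y_i\in M=R^e/A$. The test \emph{obeys} a program at $\bar x\in R^n$ if $y_i=y_jx_r$, respectively $y_i=y_j+\lambda y_l$, for each instruction. These conditions are first-order, so the following is a formula:
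\begin{quote}
$\Val(p,\bar x,f)$: for every program with last term $p_m=p$ and every test of length $m$ that obeys it at $\bar x$, one has $y_m=y_0f$.
\end{quote}

\begin{definition}
A family of tests is \emph{sufficient} if for every $\bar x\in R^n$, every $0\neq h\in R$ and all $u_0=1,u_1,\dots,u_m$ in the subalgebra generated by $\bar x$, there is a test with
\begin{equation}\label{eq:suff}
y_0h\neq0\qquad\text{and}\qquad y_i=y_0u_i\quad(i\leq m).
\end{equation}
\end{definition}

\begin{lemma}\label{le:val}
\begin{enumerate}
\item[1)] $\Val(p,\bar x,p(\bar x))$ holds for any family of tests in any algebra with lists.
\item[2)] If the family is sufficient, then $\Val(p,\bar x,f)$ holds only for $f=p(\bar x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a test obeys a program, then $y_i=y_0p_i(\bar x)$ by induction on $i$. This proves 1). If $h=f-p(\bar x)\neq0$, take a program for $p$ and apply \eqref{eq:suff} with $u_i=p_i(\bar x)$. The resulting test obeys the program, and $y_0f-y_m=y_0h\neq0$.
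\end{proof}

\section{Algebras over uncountable fields}\label{se:K}

In this section $K$ is an uncountable algebraically closed field and $R$ is a $K$-algebra of at most countable dimension. By Amitsur's theorems \cite{Amitsur}, the Jacobson radical $J(R)$ is nil and every simple $R$-module has endomorphism ring $K$. The algebra is \emph{semiprimitive} if $J(R)=0$; in particular, domains are semiprimitive. The density theorem takes the following form. Given linearly independent finite sets in finitely many pairwise non-isomorphic simple modules, some element of $R$ sends their members to arbitrarily prescribed vectors of the respective modules.

\subsection{Finite sets of scalars}

For $t,a\in R$ put
$$\Sigma(t,a)=\{\alpha\in K\mid aR+(t-\alpha)R\neq R\}.$$
Let $\F$ consist of those sets $\Sigma(t,a)$ that are disjoint from one of their translates $\Sigma(t,a)+\gamma$, $\gamma\in K$.

\begin{lemma}\label{le:finite}
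\begin{enumerate}
\item[1)] Every member of $\F$ is finite.
\item[2)] Let $R$ be semiprimitive and infinite-dimensional. For every finite $F\subset K$ there is $t\in R$ such that $(t-\alpha)R\neq R$ for all $\alpha\in F$. Moreover $F=\Sigma(t,\prod_{\alpha\in F}(t-\alpha))\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Write $R$ as an increasing union of finite-dimensional subspaces $R_j$, $j\in\N$. The equation $ab+(t-\alpha)b'=1$ in unknowns $b,b'\in R_j$ is a finite linear system with coefficients polynomial in $\alpha$. It is solvable for a finite or cofinite set of $\alpha$. Hence $\Sigma(t,a)$ is finite or has countable complement. In the second case it meets all its translates.

2) There is a simple module of dimension at least $|F|$, or there are $|F|$ pairwise non-isomorphic simple modules. Indeed, otherwise $R$ embeds in a finite product of matrix algebras over $K$. In both cases density gives $t\in R$ and non-zero vectors $v_\alpha$, $\alpha\in F$, with $v_\alpha t=\alpha v_\alpha$. Then $(t-\alpha)R$ annihilates $v_\alpha$, so it is proper. It contains $a=\prod_{\beta\in F}(t-\beta)$. If $\alpha\notin F$, then $a$ is congruent to a non-zero scalar modulo $(t-\alpha)R$. Thus $\Sigma(t,a)=F$, and a finite set misses some translate of itself.
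\end{proof}

\subsection{Tests from the density theorem}

\begin{theorem}\label{th:valK}
Let $K$ be an uncountable algebraically closed field and $R$ a semiprimitive $K$-algebra of countably infinite dimension. Then $(R,K)$ has lists, and for each $n$ the relation $f=p(\bar x)$ between $p\in K\langle X\rangle$, $\bar x\in R^n$ and $f\in R$ is definable. The formulas have no parameters and do not depend on $R$ or $K$.
\end{theorem}
\begin{proof}
Lists are provided by Lemmas \ref{le:lists} and \ref{le:finite}. It remains to construct a sufficient family of tests.

The tuple $w$ consists of elements $t,s,z_1,\dots,z_n,U\in R$, a list of distinct scalars $\alpha_0,\dots,\alpha_{d-1}$ indexed modulo $d$, and a matrix $(\lambda_{ij})_{i\leq m,\,j<d}$ over $K$. Define right ideals
$$A_j=(t-\alpha_j)R+s(t-\alpha_{j+1})R+\sum_{r=1}^nz_rR,\qquad B=\bigcap_{j<d}A_j,\qquad A=B+(s-1)R,$$
and put $M=R/A$. Let $y_i=bU+A$, where $b$ is any element with $b\equiv\lambda_{ij}\pmod{A_j}$ for all $j<d$. The number $d$ enters only as a bound on a quantifier, so all this is expressed by fixed formulas.

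Let $L_j\in K[t]$ be the value at $t$ of the Lagrange polynomial that equals $1$ at $\alpha_j$ and $0$ at the other $\alpha_l$. Then $\sum_jL_j=1$ and $L_j\equiv\delta_{jl}\pmod{A_l}$. The possible elements $b$ therefore form the coset $\sum_j\lambda_{ij}L_j+B$. So $y_i$ is well defined, and with $\xi_j=L_j+A$ we have
$$y_i=\sum_j\lambda_{ij}\,\xi_jU.$$
If $a\in A_j$, then $L_ja\equiv\delta_{jl}a\equiv0\pmod{A_l}$ for every $l$, so $\xi_ja=0$. In particular
$$\xi_j(t-\alpha_j)=0,\qquad \xi_js(t-\alpha_{j+1})=0,\qquad \xi_jz_r=0.$$
Since $s-1\in A$, we have $\sum_j(\xi_js-\xi_{j+1})=0$. The summands lie in eigenspaces of $t$ with distinct eigenvalues, so $\xi_js=\xi_{j+1}$. Put $E_{jl}=L_js^{d+l-j}$ for $0\leq j,l<d$. Then
\begin{equation}\label{eq:units}
\xi_iE_{jl}=\delta_{ij}\xi_l.
\end{equation}

Now let $\bar x,h,u_0,\dots,u_m$ be given. Since $J(R)=0$, there are a simple module $V$ and $v_0\in V$ with $v_0h\neq0$. Put $d=\min(\dim V,m+1)$ and extend $v_0$ to a linearly independent set $v_0,\dots,v_{d-1}$. Choose distinct scalars $\alpha_j$. By density there are $t,s\in R$ with $v_jt=\alpha_jv_j$ and $v_js=v_{j+1}$. Then $v_iE_{jl}=\delta_{ij}v_l$ as well.

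Below we choose the $z_r$ so that they annihilate every $v_j$. Then $v_jA_j=0$, so $v=\sum_jv_j$ is annihilated by $B$. It is also annihilated by $s-1$. Hence $1+A\mapsto v$ defines a homomorphism $M\to V$. It sends $\xi_0$ to $vL_0=v_0$, and therefore $\xi_0h\neq0$. It remains to arrange that $y_i=\xi_0u_i$.

If $d=m+1$, take $z_r=0$, $\lambda_{ij}=\delta_{ij}$ and $U=\sum_jE_{j0}u_j$. By \eqref{eq:units}, $y_i=\xi_iU=\xi_0u_i$.

If $d\leq m$, then the $v_j$ form a basis of $V$. Some linear combination $q_r$ of the $E_{jl}$ acts on $V$ in the same way as $x_r$. Take $z_r=x_r-q_r$. Then $\xi_jx_r=\xi_jq_r$, so by \eqref{eq:units} the span of the $\xi_j$ is invariant under $x_1,\dots,x_n$. Hence $\xi_0u_i=\sum_j\lambda_{ij}\xi_j$ for suitable scalars $\lambda_{ij}$. Take these scalars and $U=1$.
\end{proof}

\section{Integral group rings}\label{se:Z}

In this section we prove the following result.

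\begin{theorem}\label{th:valZ}
Let $G$ be any finitely generated group and $R=\Z[G]$. For each $n$ the relation $f=p(\bar x)$ between $p\in\Z\langle X\rangle$, $\bar x\in R^n$ and $f\in R$ is definable without parameters in $(R,\Z)$.
\end{theorem}

By Lemma \ref{le:val} it is enough to find a sufficient family of tests. There are three cases. In each of them we fix $h\neq0$ and $u_0=1,u_1,\dots,u_m$ in $R$. All auxiliary elements are regarded as entries of the tuple $w$.

\subsection{Virtually abelian groups}

Let $H$ be a free abelian subgroup of finite index, with basis $a_1,\dots,a_r$, and let $G=Hg_1\sqcup\dots\sqcup Hg_d$. For integers $\ell,N_1,\dots,N_r$ and an integer matrix $(\lambda_{ij})$ put
$$A=\ell R+\sum_{l=1}^r(a_l-N_l)R,\qquad y_i=\sum_{j=1}^d\lambda_{ij}g_j+A.$$
If $\ell$ is a prime dividing none of the $N_l$, then $R/A=\bigoplus_j\FF_\ell\, g_j$. So we can choose the matrix to make $y_i=u_i+A$. Write $h=\sum_jh_jg_j$ with Laurent polynomials $h_j\in\Z[H]$. Choose non-zero integers $N_l$ at which some $h_j$ does not vanish, and then a sufficiently large prime $\ell$. Then $h\notin A$, and \eqref{eq:suff} holds.

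\subsection{Non-amenable groups}

Bartholdi proved that if $G$ is non-amenable, then for some $d'>d$ there is an injective homomorphism of modules $\FF_2[G]^{d'}\to\FF_2[G]^d$ (\cite{Bartholdi}, Section 2, with scalars restricted as in the appendix there). Keep $d+1$ columns of its matrix and lift them to $R$. We get a $d\times d$ matrix $T$ and a column $b$ such that $(T\mid b)$ is injective modulo $2$. For every integer $i$ the matrix $(T-2i\mid b)$ is then injective on $R^{d+1}$. Indeed, a non-zero vector in its kernel could be divided by a power of $2$ and reduced modulo $2$.

Take $M=R$. For $U\in R^d$ define $y_i$ by the condition
$$U-by_i\in(T-2i)R^d.$$
By injectivity there is at most one such $y_i$. Choose an integer $c\geq1$ and integer polynomials $L_j$ with $L_j(2i)=c\delta_{ij}$ for $i,j\leq m$. For $U=\sum_jL_j(T)bu_j$ we obtain $y_i=cu_i$. Since $ch\neq0$, this gives \eqref{eq:suff}.

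\subsection{Amenable groups}

Let $G$ be amenable and not virtually abelian. We work in $\tilde R=\Z[\sqrt{-1}][G]$. This ring is interpreted in $R$ by pairs, and it equals $R^2$ as an $R$-module.

\begin{lemma}\label{le:norm}
If $T,f\in\tilde R$ and $f\neq0$, then $f\notin(T-N)\tilde R$ for all large integers $N$. Consequently the function $(v,i)\mapsto v^i$ on $\tilde R\times\N$ is definable in $(R,\Z)$.
\end{lemma}
\begin{proof}
Non-zero elements of $\tilde R$ have $\ell^1$-norm at least $1$. So $f=(T-N)g$ implies $\|f\|_1\geq N-\|T\|_1$. Since $v^i-N^i\in(v-N)\tilde R$, it follows that $z=v^i$ if and only if $z-N^i\in(v-N)\tilde R$ for all $N\in\Z$.
\end{proof}

Congruences of this kind go back to R.~Robinson \cite{Robinson} and are also used in \cite{KM2}. The next lemma replaces the density theorem. Put $q=m+1$, and let $\Theta(T,v)$ be the $q\times q$ matrix with entry $T^jv^i$ in row $i$ and column $j$, where $0\leq i,j\leq m$. Let $e_0,\dots,e_m$ be the standard columns.

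\begin{lemma}\label{le:vander}
There are $T,v,c\in\tilde R$ such that $ch\neq0$ and $ce_i\in\Theta(T,v)\tilde R^q$ for all $i$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the size of the support of $h$, and put $\varepsilon=1/(q(q+1)\sigma^2)$ and $\Lambda=\Q(\sqrt{-1})$.

Let $\mathcal N$ be the von Neumann algebra of $G$, acting on $\ell^2(G)$ on the left. Since $G$ is finitely generated and not virtually abelian, $\mathcal N$ has type II$_1$ (\cite{Lueck}, Lemma 9.4). Hence it contains a unital copy of $M_q(\C)$. In particular it contains unitaries $T_0,v_0$ with $T_0v_0=\omega v_0T_0$, where $\omega$ is a primitive $q$-th root of unity. The matrix
$$\Theta_0=\Theta(T_0,v_0)=\operatorname{diag}(v_0^i)\cdot(\omega^{ij})\cdot\operatorname{diag}(T_0^j)$$
is invertible.

Equip $M_q(\mathcal N)$ with the trace $\operatorname{Tr}$ for which $\operatorname{Tr}1=q$, and with the associated norm $\|\cdot\|_2$. By Kaplansky's density theorem, $T_0$ and $v_0$ are $\|\cdot\|_2$-limits of elements of $\Lambda[G]$ of bounded operator norm. Multiplication is $\|\cdot\|_2$-continuous on bounded sets. So there are $T_1,v_1\in\Lambda[G]$ such that $\Theta_1=\Theta(T_1,v_1)$ satisfies
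$$\|1-\Theta_0^{-1}\Theta_1\|_2^2<\varepsilon.$$
Let $P\in M_q(\mathcal N)$ be the projection onto the kernel of $\Theta_1$ in $\ell^2(G)^q$. Since $P=(1-\Theta_0^{-1}\Theta_1)P$, we have $\operatorname{Tr}P=\|P\|_2^2<\varepsilon$. As $P$ commutes with right translations, for every non-empty finite $F\subset G$ we get
\begin{equation}\label{eq:ker}
\dim\big(\ker\Theta_1\cap(\C F)^q\big)\leq\sum_{g\in F}\sum_i\langle P(ge_i),ge_i\rangle=|F|\operatorname{Tr}P<\varepsilon|F|.
\end{equation}
Multiply $T_1,v_1$ by a positive integer to obtain $T,v\in\tilde R$. This multiplies $\Theta_1$ on both sides by invertible diagonal matrices of scalars. So the bound \eqref{eq:ker} holds for $\Theta=\Theta(T,v)$ too.

Let $E\ni1$ be a finite set containing the supports of the entries of $\Theta$. By amenability we can choose $F$ with $|EF|<(1+\varepsilon)|F|$. By \eqref{eq:ker}, the subspace $W=\Theta(\Lambda F)^q$ has codimension less than $(q+1)\varepsilon|F|$ in $(\Lambda EF)^q$. Therefore
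$$C=\{c\in\Lambda F\mid ce_i\in W\text{ for all }i\}$$
has codimension less than $q(q+1)\varepsilon|F|=|F|/\sigma^2$ in $\Lambda F$.

On the other hand, a maximal set of $g\in F$ for which the elements $gh$ have disjoint supports has at least $|F|/\sigma^2$ members. So the map $c\mapsto ch$ has rank at least $|F|/\sigma^2$ on $\Lambda F$, and it does not vanish on $C$. Take $c\in C$ with $ch\neq0$ and clear denominators.
\end{proof}

For $T,v,U\in\tilde R$ and $N\in\Z$ put
$$M=\tilde R/(T-N)\tilde R,\qquad y_i=v^iU+(T-N)\tilde R.$$
By Lemma \ref{le:norm} this is a family of tests. Take $T,v,c$ from Lemma \ref{le:vander}. The column $\sum_ice_iu_i$ lies in $\Theta(T,v)\tilde R^q$, so there are $U_0,\dots,U_m\in\tilde R$ with $\sum_jT^jv^iU_j=cu_i$ for all $i$. By Lemma \ref{le:norm} we can choose $N$ with $ch\notin(T-N)\tilde R$. Put $U=\sum_jN^jU_j$. Then
$$v^iU=\sum_jN^jv^iU_j\equiv\sum_jT^jv^iU_j=cu_i\pmod{(T-N)\tilde R}.$$
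This gives \eqref{eq:suff} and completes the proof of Theorem \ref{th:valZ}.

\section{Definability of scalars}\label{se:scalars}

For a ring $R$ with center $Z$ and an element $\gamma\in Z$ put
$$K_\gamma=\{z\in Z\mid\text{each of }z,\ z-1,\ z-\gamma\text{ is a unit or zero}\}.$$

\begin{theorem}\label{th:scalars}
\begin{enumerate}
\item[1)] Let $R$ be an algebra of at most countable dimension over an uncountable algebraically closed field $K$. If the center of $R$ is a domain, then $K=K_\gamma$ for some $\gamma\in K$.
\item[2)] Let $G$ be a finitely generated group that has an element of infinite order or has no non-trivial finite normal subgroup. Then $\Z$ is definable in the ring $\Z[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1)]
Write $Z=Z_0\otimes_{k_0}K$, where $k_0\subset K$ is a countable algebraically closed field containing the structure constants of $Z$. By Rosenlicht's theorem \cite{Rosenlicht}, every unit in a tensor product of two commutative domains over an algebraically closed field is a pure tensor. Take $\gamma\in K\setminus k_0$. Clearly $K\subseteq K_\gamma$. Suppose that $z\in K_\gamma\setminus K$. Then $z=u\otimes\lambda$ with $u\notin k_0$. The tensor $u\otimes\lambda-1\otimes\mu$ is pure only if $\mu\in k_0\lambda$. Applying this to $\mu=1$ and $\mu=\gamma$ gives $\gamma\in k_0$, a contradiction.
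\end{proof}

For 2) we need a standard fact about units. Its use below follows the description of central units in \cite{PS}.

\begin{lemma}\label{le:mono}
Let $D$ be the center of an integral group ring and $B$ a torsion-free abelian group. Every unit of $D[B]$ has the form $cb$ with $c\in D$, $b\in B$.
\end{lemma}
\begin{proof}
Elements of $D$ act as normal operators in the regular representation. So $D$ is reduced, and its idempotents are projections. The trace of such a projection is an integer, so the only idempotents are $0$ and $1$. A unit $\sum c_bb$ has exactly one non-zero coefficient modulo each prime ideal of $D$. Hence $c_bc_{b'}=0$ for $b\neq b'$, and $c=\sum c_b$ is a unit. The elements $c_bc^{-1}$ are orthogonal idempotents, so just one of them is non-zero.
\end{proof}

\begin{proof}[Proof of 2)]
Put $R=\Z[G]$. Let $\Delta$ be the subgroup of elements with finite conjugacy class, and let $\Delta^+$ be the set of its torsion elements. We use the following facts (\cite{Passman}, Chapter 4). The set $\Delta^+$ is the union of the finite normal subgroups of $G$, and $\Delta/\Delta^+$ is torsion-free abelian. Finitely generated subgroups of $\Delta$ are center-by-finite. The center $Z$ of $R$ lies in $\Z[\Delta]$.

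If $G$ is periodic with no non-trivial finite normal subgroup, then $\Delta=1$ and $Z=\Z$. So assume that $G$ is not periodic. We first find $t\in G$ of infinite order and a definable set $C\supseteq\langle t\rangle$ such that
\begin{equation}\label{eq:coset}
u,u^{-1}\in C\quad\Longrightarrow\quad u\text{ is supported on one coset of }\Delta^+.
\end{equation}

Suppose that $\Delta=\Delta^+$, and take any $t$ of infinite order. Let $Y\ni1$ be a right transversal of $\langle t\rangle\Delta$ in $G$, and let $W$ be the $\Z$-span of $\Delta Y$. Then $Z\subseteq W$ and $R=\bigoplus_{i\in\Z}t^iW$. Let $C_t$ be the set of $f\in R$ such that
$$\forall a\in Z\ \exists b\in Z\quad f-b\in(t-a)R.$$
Clearly $Z[t]\subseteq C_t$. For an integer $N\geq1$, the map $\sum t^iw_i\mapsto\sum N^iw_i\in W\otimes\Q$ kills $(t-N)R$. So if $\sum t^iw_i\in C_t$, then $\sum N^iw_i\in Z$ for all $N\geq1$. As $W/Z$ is torsion-free, every $w_i$ lies in $Z$. Thus $C=C_t\cup C_{t^{-1}}$ contains $\langle t\rangle$ and lies in the Laurent polynomial ring $Z[t,t^{-1}]$. Lemma \ref{le:mono} gives \eqref{eq:coset}.

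Suppose that $\Delta\neq\Delta^+$. The normal closure of an element of $\Delta\setminus\Delta^+$ is finitely generated, infinite and center-by-finite. A suitable power of its center is a non-trivial torsion-free normal subgroup $H$ of $G$. We have $[H,\Delta]\leq H\cap\Delta^+=1$. Take $1\neq t\in H$. Its centralizer $G_1$ in $G$ has finite index and contains $\Delta$. Let $C$ be the centralizer of $G_1$ in $R$. It is definable because $G_1$ is finitely generated, and it lies in the center $D$ of $\Z[\Delta]$. The ring $D$ is graded by $B=\Delta/\Delta^+$, and $\sum c_b\mapsto\sum c_b\otimes b$ is a ring homomorphism $D\to D[B]$. By Lemma \ref{le:mono} the units of $D$ are homogeneous, which gives \eqref{eq:coset}.

For $s\in G$, the quotient $R/(s-1)R$ is the permutation module on $\langle s\rangle\backslash G$. Each coset of $\Delta^+$ maps injectively to $\langle t\rangle\backslash G$. By \eqref{eq:coset}, the conditions $u,u^{-1}\in C$ and $u-1\in(t-1)R$ therefore define $\langle t\rangle$.

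Finally we adapt a device of Denef \cite{Denef}. We claim that $z\in\Z$ if and only if
$$\forall s\in\langle t\rangle\setminus\{1\}\ \exists u\in\langle t\rangle\quad u-1-(s-1)z\in(s-1)^2R.$$
For $z\in\Z$ take $u=s^z$. Conversely, the condition gives $u-1\in(s-1)R$, so $u=s^j$ for some $j$. Cancelling the non-zero-divisor $s-1$, we get $z-j\in(s-1)R$. Hence $j$ is the augmentation of $z$ and does not depend on $s$. If $s$ is a high power of $t$, the support of $z-j$ maps injectively to $\langle s\rangle\backslash G$. Therefore $z=j$.
\end{proof}

\section{Bi-interpretability and applications}\label{se:bi}

\subsection{Bi-interpretability}

If $\bar x$ generates a $k$-algebra $R$, let $I$ be the kernel of the evaluation map $k\langle X\rangle\to R$. Let $S_I$ be the structure $S(k,\N)$ with a predicate for $I$.

\begin{theorem}\label{th:bi}
Suppose that one of the following holds:
\begin{enumerate}
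\item[a)] $k$ is an uncountable algebraically closed field and $R$ is a finitely generated infinite-dimensional semiprimitive $k$-algebra;
\item[b)] $k=\Z$ and $R=\Z[G]$ for a finitely generated group $G$.
\end{enumerate}
Then $(R,k)$ is bi-interpretable with $S_I$. Under the hypotheses of Theorem \ref{th:scalars} the same is true of the pure ring $R$.
\end{theorem}
\begin{proof}
By Theorems \ref{th:valK} and \ref{th:valZ}, $(R,k)$ has lists and $\Val(p,\bar x,0)$ defines $I$. This interprets $S_I$ in $(R,k)$. Conversely, $(R,k)$ is interpreted in $S_I$ as $k\langle X\rangle/I$. The formula $\Val(p,\bar x,f)$ defines the isomorphism between $R$ and its copy in itself.

Now consider the copy of $S_I$ in itself. Its first sort consists of the constants in $k\langle X\rangle/I$, so it is definably identified with $k$. The map sending $j\in\N$ to the $j$-th successor of zero in the copy is definable by recursion. Lists are then matched by their lengths and entries.
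\end{proof}

In case b), take for $\bar x$ generators of $G$ and their inverses. Then $I$ and the word problem of $G$ are arithmetically definable from each other. So $S_I$ is bi-interpretable with $\N$ expanded by the word problem.

\subsection{Definability of subrings and of the metric}

\begin{cor}
In the situation of Theorem \ref{th:bi}, every relation definable in weak second order logic over $(R,k)$ is first-order definable with parameters. In particular, for each $l$ the subrings, ideals and submonoids generated by $l$ elements are uniformly definable. If $R=k[G]$, then the group $G$, its word metric and the coefficient function $R\times G\to k$ are definable.
\end{cor}
\begin{proof}
The structure $S_I$ codes finite subsets of $k\langle X\rangle/I$. So all these relations are definable in $S_I$ on the copy of $R$. Transfer them to $R$ by $\Val$.
\end{proof}

\subsection{Elementarily equivalent algebras}

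Call a finitely generated algebra \emph{definably presented} if $I$ is definable in $S(k,\N)$. Finitely presented algebras have this property. So do group rings of groups with arithmetical word problem, in particular of recursively presented groups.

Let $R$ be definably presented and as in Theorem \ref{th:bi}. Every element of $S(k,\N)$ is definable from finitely many scalars. So $I=I(\bar c)$ is defined by a formula whose parameters $\bar c$ lie in $k$. For $k=\Z$ we take $\bar c$ empty. Let $\theta(\bar x',\bar c')$ be a formula saying the following about a pair $(R',k')$, in terms of the interpretation of lists used for $(R,k)$.
\begin{enumerate}
\item[i)] $R'$ is a ring and $k'$ is a central subring. If $k$ is a field, then $k'$ is an algebraically closed field, and $\F$ contains $\emptyset$ and is closed under adjoining an element of $k'$.
\item[ii)] $\bar c'$ lies in $k'$ and is a zero of exactly the same polynomials over $\Z$, constants included, as $\bar c$.
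\item[iii)] $\Val(\cdot,\bar x',\cdot)$ is the graph of a surjection $k'\langle X\rangle\to R'$, and the preimage of $0$ is $I(\bar c')$.
\end{enumerate}
Condition ii) is expressible because ideals in polynomial rings over $\Z$ are finitely generated, hence arithmetical. The formula $\theta(\bar x,\bar c)$ holds in $(R,k)$.

\begin{lemma}\label{le:theta}
Let $(R',k')\models\theta(\bar x',\bar c')$. Suppose that $k=k'=\Z$, or that $k$ is a field, $k'$ is infinite and all members of $\F$ in $(R',k')$ are finite. Then evaluation at $\bar x'$ induces an isomorphism $k'\langle X\rangle/I(\bar c')\to R'$.
\end{lemma}
\begin{proof}
In both cases the interpreted structure is the true $S(k',\N)$; for fields this follows from i) and Lemma \ref{le:lists}. By iii) the relation $\Val$ is single-valued. By Lemma \ref{le:val}, 1), it is therefore the true evaluation map.
\end{proof}

A ring isomorphism between $K$-algebras is \emph{semilinear} if it maps $K$ onto $K$.

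\begin{theorem}\label{th:K}
Let $K$ be an uncountable algebraically closed field and $R$ a finitely generated infinite-dimensional $K$-algebra.
\begin{enumerate}
\item[1)] If $R$ is semiprimitive and definably presented, then there is a sentence $\phi$ true in $(R,K)$ such that every countably generated $K$-algebra $R'$ with $(R',K)\models\phi$ is semilinearly isomorphic to $R$. If $I$ is definable without parameters, the isomorphism can be taken $K$-linear.
\item[2)] If in addition the center of $R$ is a domain, then there is a sentence of the pure ring language, true in $R$, such that every countably generated $K$-algebra satisfying it is isomorphic to $R$ as a ring.
\item[3)] The first assertion of 1) also holds if $R$ is finitely presented and right Noetherian, with any radical.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Let $\phi$ be $\exists\bar x'\exists\bar c'\,\theta$. By Lemma \ref{le:finite}, 1), and Lemma \ref{le:theta}, $R'\cong K\langle X\rangle/I(\bar c')$. By ii), some automorphism of $K$ sends $\bar c$ to $\bar c'$. It extends to $S(K,\N)$ and sends $I(\bar c)$ to $I(\bar c')$. If $\bar c$ is empty, take the identity.

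2) Call a central element $\delta$ \emph{good} if $K_\delta$ is a subfield containing $\delta$. Let $\F_\delta$ be the family $\F$ formed with $K_\delta$ in place of $K$.

In a $K$-algebra whose center is a domain, each such $K_\delta$ contains the algebraic closure $P$ of the prime field in $K$. This is clear if $\delta\in K$. Otherwise $\delta$ is transcendental over $K$. For $\alpha\in P$ with minimal polynomial $\mu$, the element $\delta-\alpha$ divides $\mu(\delta)$, which is a non-zero element of the field $K_\delta$. So $\delta-\alpha$ is a unit and $\alpha\in K_\delta$.

Our sentence says that the center is a domain and that there is a good $\gamma$ with two properties. First, $\phi$ holds with $K_\gamma$ as the field of scalars. Second, for every good $\delta$, each member of $\F_\gamma$ admits a bijection onto a member of $\F_\gamma\cap\F_\delta$, coded by $\F_\gamma$ as in Lemma \ref{le:lists}.

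To see that this holds in $R$, take $K_\gamma=K$ by Theorem \ref{th:scalars}. For a finite $F\subset P$ take $t$ from Lemma \ref{le:finite}, 2), and put $a=\prod_{\beta\in F}(t-\beta)$. If $\alpha\in K_\delta\setminus F$, then $a$ is congruent modulo $(t-\alpha)R$ to the unit $\prod_{\beta\in F}(\alpha-\beta)$. So $F\in\F_\gamma\cap\F_\delta$. As $P$ is infinite, the second property holds.

Suppose that $R'$ satisfies the sentence. By Theorem \ref{th:scalars} there is a good $\delta$ with $K_\delta=K$. The members of $\F_\delta$ are finite by Lemma \ref{le:finite}, 1), hence so are those of $\F_\gamma$. Lemma \ref{le:theta} gives $R'\cong K_\gamma\langle X\rangle/I(\bar c')$. Thus the algebraically closed field $K_\gamma$ has cardinality $|R'|=|K|$. By ii) there is an isomorphism $K\to K_\gamma$ sending $\bar c$ to $\bar c'$, and we conclude as in 1).

3) The radical $J$ of $R$ is nil, so $J^N=0$ for some $N$ by Levitzki's theorem. Each $J^i/J^{i+1}$ is a finitely generated $R/J$-module, so $R/J$ is infinite-dimensional. It is definably presented, because the radical is defined by the same formula in every ring. Let $\theta$ be the formula constructed above for $R/J$.

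For $1\leq i\leq N$ choose polynomials $a_{i1},\dots,a_{il}$ whose values at $\bar x$ generate $J^i$ as a right ideal. For $i<N$ choose finitely many tuples of polynomials whose values generate the module
$$Q_i=\Big\{b\in R^l\ \Big|\ \sum_ja_{ij}(\bar x)b_j\in J^{i+1}\Big\}.$$
We may assume that $\bar c$ includes the coefficients of all these polynomials and of the defining relations of $R$.

The sentence says that there are $\bar x',\bar c'$ satisfying $\theta$ in $R'/J(R')$ for which the following holds, with $\bar c$ replaced by $\bar c'$ in all polynomials. The tuple $\bar x'$ satisfies the defining relations. The right ideals $J'_i=\sum_ja_{ij}(\bar x')R'$ form a descending chain with $J'_1=J(R')$ and $J'_N=0$. The modules $Q'_i$, defined from the $J'_i$ in the same way as $Q_i$, are generated by the values of the chosen tuples.

As in 1), we obtain a semilinear homomorphism $\psi\colon R\to R'$ that induces an isomorphism $R/J\to R'/J'_1$. We have $J'_1=\psi(J)R'$ and $Q'_i=\psi(Q_i)R'$. Since $Q_i$ contains $J^{\oplus l}$, the module $Q'_i$ contains $(J'_1)^{\oplus l}$. Hence $\psi$ induces bijections $R^l/Q_i\to(R')^l/Q'_i$, that is, bijections $J^i/J^{i+1}\to J'_i/J'_{i+1}$. Therefore $\psi$ is an isomorphism.
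\end{proof}

\begin{cor}
\begin{enumerate}
\item[1)] Two finitely presented $\C$-algebras without zero divisors are elementarily equivalent as rings if and only if they are isomorphic as rings.
\item[2)] Let $G$ be an infinite finitely presented group and $H$ a countable group. Then $(\C[G],\C)\equiv(\C[H],\C)$ if and only if $\C[G]\cong\C[H]$ as $\C$-algebras.
\end{enumerate}
\end{cor}
\begin{proof}
For 1), note that the only finite-dimensional domain is $\C$, and apply Theorem \ref{th:K}, 2). For 2), the algebra $\C[G]$ is semiprimitive (\cite{Passman}, Chapter 7) and its ideal of relations is definable without parameters.
\end{proof}

\subsection{Rings elementarily equivalent to integral group rings}

\begin{theorem}\label{th:Z}
Let $G$ be a finitely generated group with arithmetical word problem, for example a finitely presented group.
\begin{enumerate}
\item[1)] There is a sentence true in $(\Z[G],\Z)$ such that every ring $R'\supseteq\Z$ for which $(R',\Z)$ satisfies it is isomorphic to $\Z[G]$.
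\item[2)] Suppose that $G$ has an element of infinite order or has no non-trivial finite normal subgroup. Then the pure ring $\Z[G]$ is bi-interpretable with $\N$. There is a ring sentence true in $\Z[G]$ such that every finitely generated ring, and every integral group ring, that satisfies it is isomorphic to $\Z[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1) is Lemma \ref{le:theta}. In 2), bi-interpretability follows from Theorem \ref{th:bi}, since $I$ is arithmetical. By a theorem of Kh\'elif and Scanlon (\cite{Nies}, Theorem 7.14; see also \cite{AKNS}), a finitely generated structure in a finite language that is bi-interpretable with $\N$ is the only finitely generated model of some sentence.

To deal with group rings of arbitrary groups we add a second sentence. It says that, for some parameters, the formula from Theorem \ref{th:scalars}, 2), defines a subring $k'$ with the following properties. The pair $(R',k')$ satisfies $\exists\bar x'\,\theta$. The sums of four squares are the non-negative elements of a discrete ordering of the ring $k'$. For every $a\in k'$, some non-zero element of $k'$ is divisible by all $b\in k'$ with $1\leq b\leq a$.

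Let $R'=\Z[H]$ satisfy this sentence. If $k'\neq\Z$, then $k'$ has an element larger than all integers. So a non-zero element of $R'$ is divisible by all positive integers, which is impossible in a free abelian group. Hence $k'=\Z$, and Lemma \ref{le:theta} applies.
\end{proof}

If $G$ is left orderable, then the units of $\Z[G]$ are $\pm G$ \cite{Passman}. An isomorphism $\Z[H]\to\Z[G]$ then sends the basis $H$ to a basis consisting of elements of $\pm G$, and so induces an isomorphism $H\to G$. This gives the following result, with no assumption on $H$ or its centralizers.

\begin{cor}
Let $G$ be a finitely presented left orderable group and $H$ any group. Then $\Z[G]\equiv\Z[H]$ if and only if $G\cong H$.
\end{cor}

Finally we show that the hypothesis on the word problem cannot be omitted from Theorem \ref{th:Z}. We use P.~Hall's center-by-metabelian groups and a zero-one law, an idea we take from Osin \cite{Osin}. See \cite{KMO} for related examples among groups.

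\begin{theorem}\label{th:sharp}
There are continuum many finitely generated left orderable groups whose integral group rings are elementarily equivalent and pairwise non-isomorphic.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the group of upper triangular $3\times3$ matrices over $\Z[t,t^{-1}]$ with diagonal $(1,t^j,1)$, $j\in\Z$. It is generated by $\operatorname{diag}(1,t,1)$ and the elementary matrices $e_{12}(1)$, $e_{23}(1)$. The elements $z_i=e_{13}(t^i)$ freely generate a central abelian subgroup. For $Y\subseteq\Z$ put $G_Y=\Gamma/\langle z_i\mid i\in Y\rangle$. This group has a finite normal series with torsion-free abelian factors, so it is left orderable. Conjugation by $\operatorname{diag}(t,1,1)$ shows that $G_Y\cong G_{Y+1}$.

For a ring sentence $\phi$, the set $\{Y\mid\Z[G_Y]\models\phi\}$ is Borel, since the quantifiers may be taken over the countable ring $\Z[\Gamma]$. It is also shift-invariant, so its Bernoulli measure is $0$ or $1$. Hence the rings $\Z[G_Y]$ have the same theory for all $Y$ in a set of measure $1$. There are only countably many homomorphisms from $\Gamma$ to a given countable group, so each isomorphism class of groups arises from only countably many $Y$. Since $\Z[G_Y]$ determines $G_Y$, the theorem follows.
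\end{proof}

\end{document}
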